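\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tile}{tile}

\title{On the local repair of hereditary properties with and without a vertex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
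\maketitle

\begin{abstract}
Austin and Tao showed that a graph that almost satisfies a hereditary property can be repaired locally: each new
edge is decided by inspecting its endpoints and a bounded set of sample vertices. They also showed that this is
false for directed graphs and for $3$-uniform hypergraphs.

We prove that the obstruction disappears once the rule may compare vertices in an \emph{arbitrary} linear order.
Every hereditary property of relational structures with arbitrarily large members has a single local rule whose
output always has the property. On every large input, the expected number of changes is within $\eps n^k$ of the
optimum, where $k$ is the arity. If there are finitely many forbidden substructures, the rule can be computed from
them. In contrast, we prove that it is undecidable whether such a property can be repaired locally without an order.
\end{abstract}

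\section{Introduction}

The triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS78} says that a graph with few triangles can be made
triangle-free by changing few edges. The corresponding statement holds for every hereditary property of
graphs~\cite{AS08}, of uniform hypergraphs~\cite{RS09} and of directed colored hypergraphs~\cite{AT10}. It also holds
for ordered graphs~\cite{ABF17} and ordered hypergraphs~\cite{Tow21}. These theorems assert that a nearby structure
with the property exists.

Austin and Tao studied whether that structure can be found \emph{locally}. One fixes a bounded set of sample
vertices, and each relation on a tuple must be decided from the substructure induced by the tuple and the sample
(see Section~\ref{subsec:free}, and~\cite[Section~6.4]{CF13} for a survey).

\begin{theorem}[Austin--Tao~\cite{AT10}]\label{thm:AT}
Every hereditary property of undirected graphs with finitely many vertex and edge colors is weakly locally
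repairable. There are hereditary properties of directed graphs, and of $3$-uniform hypergraphs, that are not.
\end{theorem}

They also obtained positive results for monotone and for partite hypergraph properties. Their work leaves two
problems which, to our knowledge, have remained open.

The first is to find a form of local repair that works for all hereditary properties. Austin and Tao point out that
the argument of~\cite{RS09} does not obviously give any algorithm other than exhaustive search. For their directed
counterexample, the property of being a linear order, they describe a special linear-time
repair~\cite[Section~2.1.1]{AT10}. The distance to a hereditary property can be \emph{estimated} from a bounded
sample, both for graphs~\cite{FN07} and for uniform hypergraphs~\cite{JKKO17}, but such an estimate is a number and
not a repaired structure. The second problem is to determine which properties are locally repairable in the
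original sense.

We solve the first problem by giving the rule one more piece of information: the relative order of the boundedly
many vertices that it inspects. Any order will do, for instance the order in which the vertices are stored. Then
every hereditary property with arbitrarily large members can be repaired locally (Theorem~\ref{thm:repair}). The
rule does not depend on the input, its output has the property for every choice of the sample, and it is nearly
optimal even on inputs that are far from the property. The property may also depend on the order, which the rule
never changes. For the second problem, we show that no effective characterization exists
(Theorem~\ref{thm:undecidable}).

The positive result has two ingredients. We first approximate the property from the inside by finitely many finite
\emph{patterns} (Theorem~\ref{thm:patterns}). Here we combine density points with Ramsey theory, as
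Petrov~\cite{Pet13} does for symmetric measurable functions. Since our patterns label sets of vertices, we need the
structural Ramsey theorem of~\cite{NR77,AH78}. We then show that a nearly best labeling can be computed locally. For
this we apply the sampling and greedy method of Goldreich, Goldwasser and Ron~\cite{GGR98} once for each arity.

\bigskip

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} the statements. We turn patterns into
local rules in Section~\ref{sec:local} and construct the patterns in Section~\ref{sec:safe}.
Section~\ref{sec:repair} deduces the repair theorem and Section~\ref{sec:free} proves undecidability.
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$. We fix an integer $k\geq1$ and a finite non-empty set $K$ of colors.

\subsection{Relational structures as ordered hypergraphs}

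A \emph{hypergraph} is a finite linearly ordered set $V$ with a map $G\colon\binom Vk\to K$. Isomorphisms preserve
both order and colors. A \emph{hereditary property} is a class of hypergraphs closed under isomorphisms and induced
subhypergraphs. It is \emph{non-degenerate} if it has members of every size. For $G$ and $H$ on the same ordered set
of size $n\geq1$, let
\[
  d(G,H)=\frac{k!}{n^k}\,\bigl|\{e : G(e)\neq H(e)\}\bigr|.
\]
For a class $\cP$, let $d(G,\cP)$ be the minimum of $d(G,H)$ over all $H\in\cP$ on the same ordered set.

\begin{remark}\label{rmk:encoding}
This setting includes every finite relational language of arity at most $k$. Order the vertices of a structure
arbitrarily and color each $k$-set by the isomorphism type of the ordered substructure that it induces. The
encodings of the members of a hereditary class, together with all hypergraphs on fewer than $k$ vertices, form a
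hereditary property. A relation on a tuple can be read from any $k$-set containing the tuple.
\end{remark}

\subsection{Local rules}

\begin{definition}[Views and rules]
For $s\subseteq V$ and $a\in V^m$, the \emph{view} of $(s,a)$ in $G$ is the isomorphism type of the hypergraph
induced on $s\cup\im(a)$, with the set $s$ and each of $a_1,\ldots,a_m$ marked. A \emph{rule} with $m$ samples is a
map $F$ from the finitely many views with $|s|=k$ to $K$. Its \emph{output} $F(G,a)$ is the hypergraph on the
ordered set $V$ that colors each $k$-set $e$ by applying $F$ to the view of $(e,a)$. Its \emph{error} is
\[
  \err(F,G)=\EE_a\, d(G,F(G,a)),
\]
where $a$ is uniform in $V^m$.
\end{definition}

The error is the probability of an event concerning $m+k$ independent uniform vertices. Let $\err^\circ(F,G)$ be the
probability of the same event when these vertices are drawn without replacement. For $n\geq N\geq m+k$ and a uniform
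$N$-subset $Z$ of $V$, we have
\begin{equation}\label{eq:sample}
  |\err(F,G)-\err^\circ(F,G)|\leq\frac{(m+k)^2}{n},
  \qquad
  \err^\circ(F,G)=\EE_Z\,\err^\circ(F,G|_Z).
\end{equation}

\subsection{Patterns and the structural Ramsey theorem}

\begin{definition}[Labeled sets and patterns]
A \emph{$(q,\ell)$-labeled set} $A=(V,b,\lambda)$ consists of a finite ordered set $V$, a map $b\colon V\to[q]$, and
a label $\lambda(s)\in[\ell]$ for every $s\subseteq V$ with $1\leq|s|\leq k$. Embeddings preserve the order, $b$ and
$\lambda$. We call $A$ \emph{sorted} if $b$ is non-decreasing. The \emph{type} of a $k$-set is the isomorphism type
of the labeled set that it induces.

A \emph{pattern} $R$ consists of $q,\ell\geq1$ and a map from the sorted types to $K$. For sorted $A$, let $R[A]$ be
the hypergraph obtained by applying this map to every $k$-set. Let $\gen R$ be the class of all hypergraphs $R[A]$,
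and let $\gen\cR=\bigcup_{R\in\cR}\gen R$. The pattern is \emph{safe} for $\cP$ if $\gen R\subseteq\cP$.
\end{definition}

If $\cP$ is defined by forbidden induced subhypergraphs on at most $h$ vertices, then safety can be checked on
labeled sets of size at most $h$. For $\ell=1$, patterns are essentially the Ramsey patterns of
Coregliano~\cite{Cor20}, who uses a finite check of this kind to compute abstract chromatic numbers.

\begin{example}
Let $k=2$ and $q=1$. Orient each pair towards the vertex with the larger label, and break ties using the order of
$V$. This pattern is safe for transitive tournaments. The order is used only for the ties.
\end{example}

\begin{theorem}[Ne\v set\v ril--R\"odl~\cite{NR77}, Abramson--Harrington~\cite{AH78}]\label{thm:Ramsey}
For every $(q,\ell)$-labeled set $A$ there is a $(q,\ell)$-labeled set $B$ with the following property. For every
$K$-coloring of the $k$-subsets of $B$, there is an embedding $f\colon A\to B$ such that the color of $f(e)$ depends
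only on the type of $e$.
\end{theorem}

This is the usual theorem applied once for each type. If $A$ is sorted, then $B$ can be taken sorted. Indeed,
reorder $B$ by the value of $b$, keeping the old order among vertices with equal values. Every embedding of $A$
remains an embedding.

\subsection{Order-free setting}\label{subsec:free}

Here and in Section~\ref{sec:free}, structures are unordered and have arity at most $k$. Let $S\subseteq V$ be a set
of named vertices. An \emph{order-free rule} produces a structure on $V\setminus S$. It decides each relation on a
tuple $(v_1,\ldots,v_j)$ from the isomorphism type of the structure induced on $S\cup\{v_1,\ldots,v_j\}$, in which
the $v_i$ and the elements of $S$ are named.

\begin{definition}[\cite{AT10}]
A hereditary class $\cP$ is \emph{weakly locally repairable} if for every $\eps>0$ there are $m$, $N$ and $\delta>0$
such that the following holds. Suppose that $G$ has at least $N$ vertices and that all but a $\delta$-fraction of
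its $N$-sets induce members of $\cP$. Then there are a set $S$ of $m$ vertices and an order-free rule whose output
belongs to $\cP$ and induces the same structure as $G$ on all but an $\eps$-fraction of the $k$-subsets of
$V\setminus S$. Both $S$ and the rule may depend on $G$.
\end{definition}

\section{Main results}\label{sec:main}

Our main theorem gives a local and nearly optimal projection onto any hereditary property. By
Remark~\ref{rmk:encoding}, it applies to the counterexamples in Theorem~\ref{thm:AT}.

\begin{theorem}\label{thm:repair}
Let $\cP$ be a non-degenerate hereditary property and let $\eps>0$. There are a rule $F$ and an integer $n_0$ such
that
\begin{enumerate}
\item[(i)] $F(G,a)\in\cP$ for every hypergraph $G$ and every tuple $a$ of samples;
\item[(ii)] $\err(F,G)\leq d(G,\cP)+\eps$ for every $G$ with at least $n_0$ vertices.
\end{enumerate}
If $\cP$ is given by a finite list of forbidden induced subhypergraphs and $\eps$ is rational, then $F$ and $n_0$
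can be computed from the list and $\eps$.
\end{theorem}

Thus, for fixed $\cP$ and $\eps$, each color of the repaired hypergraph is found with a constant number of
non-adaptive queries, and the whole hypergraph is found in $O(n^k)$ steps. The theorem also gives the following
local form of the removal lemmas of~\cite{RS09,AT10,ABF17,Tow21}. None of them is used in its proof.

\begin{corollary}\label{cor:removal}
For every non-degenerate hereditary $\cP$ and every $\eps>0$, there are $N$, $\delta>0$ and a rule $F$
satisfying~(i) with the following property. If $G$ has at least $N$ vertices and all but a $\delta$-fraction of its
$N$-sets induce members of $\cP$, then $\err(F,G)\leq\eps$.
\end{corollary}

Behind these statements is a structure theorem.

\begin{theorem}\label{thm:patterns}
For every non-degenerate hereditary $\cP$ and every $\eps>0$, there is a finite non-empty family $\cR$ of safe
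patterns such that $d(G,\gen\cR)\leq\eps$ for all sufficiently large $G\in\cP$.
\end{theorem}

Our last result shows that no algorithm can tell when the order is dispensable.

\begin{theorem}\label{thm:undecidable}
It is undecidable, given a finite language of arity at most $3$ and a finite list of forbidden induced substructures
on at most $5$ vertices, whether the resulting class is weakly locally repairable.
\end{theorem}

\section{Local rules from patterns}\label{sec:local}

This section proves the repair theorem for classes generated by patterns.

\begin{proposition}\label{prop:local}
From a finite non-empty family $\cR$ of patterns and a rational $\eps>0$, one can compute a rule $F$ whose outputs
all belong to $\gen\cR$ and which satisfies $\err(F,G)\leq d(G,\gen\cR)+\eps$ for every $G$.
\end{proposition}

We begin by letting the rule read an optimal labeling as advice. We then move the advice to smaller and smaller
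sets, until only a bounded amount of it is left.

Assume $\eps<1$ and put $\gamma=\eps/(k+3)$. Fix $R\in\cR$ with parameters $q,\ell$, and an integer
$L\geq k(k+q)/\gamma$. The first $L-1$ samples cut $V$ into intervals, which are the level sets of
\[
  \beta(v)=1+|\{i<L : a_i<v\}|.
\]
A set is \emph{split} if $\beta$ is injective on it. For a fixed vertex $x$, a uniform vertex $v$ and uniform
samples,
\begin{equation}\label{eq:interval}
  \PP[v>x\text{ and }\beta(v)=\beta(x)]\leq\frac1n\sum_{j=1}^n\Bigl(1-\frac jn\Bigr)^{L-1}\leq\frac1L.
\end{equation}
In particular, the $k$-sets that are not split contribute at most $k^2/L\leq\gamma$ to the expected distance.

\begin{definition}[Schemes]
An \emph{$r$-scheme} consists of a number $m\geq L-1$ of samples, a finite alphabet $\Sigma$ and a function $\Phi$.
Its \emph{advice} is a non-decreasing map $h\colon[L]\to[q]$ together with a symbol $\alpha(t)\in\Sigma$ for every
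$t\subseteq V$ with $0\leq|t|\leq r$. For $1\leq|s|\leq k$, the function $\Phi$ computes a label
$\lambda(s)\in[\ell]$ from $h$, the view of $(s,a)$, and the symbols $\alpha(t)$ for $t\subseteq s$. Here the subsets
$t$ are indexed by their positions in the ordered set $s$.

The output of the scheme is $R[(V,h\circ\beta,\lambda)]$. Its \emph{cost} is $k!/n^k$ times the number of split
$k$-sets on which it differs from $G$. The \emph{value} of the scheme on $G$ is the expectation, over $a\in V^m$, of
the minimum cost over all advice.
\end{definition}

\begin{claim}\label{clm:scheme}
For every $r\in\{0,\ldots,k\}$ there is an $r$-scheme whose value on every $G$ is at most
$d(G,\gen R)+(k-r+1)\gamma$.
\end{claim}

\begin{proof}
We use downward induction. For $r=k$, take $m=L-1$, $\Sigma=[\ell]$ and $\lambda(s)=\alpha(s)$. Let
$(V,b^*,\lambda^*)$ attain $d(G,\gen R)$. Use $\lambda^*$ as $\alpha$, and choose $h$ so that $h\circ\beta$ agrees
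with $b^*$ on the first vertex of each non-empty interval. If $h(\beta(v))\neq b^*(v)$, then the last vertex $x$ of
some level set of $b^*$ satisfies $x<v$ and $\beta(x)=\beta(v)$. By~\eqref{eq:interval}, the value is at most
$d(G,\gen R)+kq/L$, as required.

Now suppose that we have an $r$-scheme with $r\geq1$. Fix $G$, the samples $a$ and optimal advice $(h,\alpha_0)$. For
advice $(h,\alpha)$, let $c(e,\alpha)=1$ if $e$ is a split $k$-set on which the output differs from $G$, and let
$c(e,\alpha)=0$ for every other set $e$. This number is determined by $h$, the view of $(e,a)$ and the values of
$\alpha$ on subsets of $e$.

List the $r$-subsets of $[L]$ as $B_1,\ldots,B_p$. The $j$-th \emph{batch} consists of the $r$-sets $s$ with
$\beta(s)=B_j$. Every $r$-subset of a split $k$-set lies in a batch, and no two of them lie in the same batch.
Choose $M$ with $2^k|\Sigma|/\sqrt M\leq\gamma$, and draw independent uniform tuples $u_{j,i}\in V^{k-r}$ for
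$j\in[p]$ and $i\in[M]$. For $j=1,\ldots,p$, obtain $\alpha_j$ from $\alpha_{j-1}$ by giving every $s$ in the $j$-th
batch the first symbol $\sigma$ that minimizes
\begin{equation}\label{eq:empirical}
  \frac1M\sum_{i=1}^M c\bigl(s\cup\im(u_{j,i}),\ \alpha_{j-1}[s\mapsto\sigma]\bigr).
\end{equation}

Condition on the tuples of the earlier batches, and let $\mu_s(\sigma)$ be the expectation
of~\eqref{eq:empirical}. The expected absolute deviation of~\eqref{eq:empirical} from $\mu_s(\sigma)$ is at most
$1/(2\sqrt M)$. Hence
\[
  \EE\bigl[\mu_s(\alpha_j(s))-\mu_s(\alpha_{j-1}(s))\bigr]\leq\frac{|\Sigma|}{\sqrt M}.
\]
No split $k$-set contains two members of the batch, so step $j$ changes the cost by exactly
\[
  \frac{k!}{n^k}\cdot\frac{n^{k-r}}{(k-r)!}\sum_{s\text{ in batch }j}
  \bigl(\mu_s(\alpha_j(s))-\mu_s(\alpha_{j-1}(s))\bigr).
\]
The batches contain at most $n^r/r!$ sets in total. Thus the expected increase in cost from $\alpha_0$ to $\alpha_p$
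is at most $\binom kr|\Sigma|/\sqrt M\leq\gamma$.

It remains to implement this procedure as an $(r-1)$-scheme. Its samples are $a$ and all entries of the $u_{j,i}$.
Its alphabet consists of lists of symbols of $\Sigma$, with one initial entry and one entry for each triple
$(j,i,J)$ with $J\subseteq[k-r]$. For $|t|\leq r-1$, the intended advice at $t$ lists $\alpha_0(t)$ and the symbols
\[
  \alpha_{j-1}\bigl(t\cup u_{j,i}(J)\bigr),
\]
with a default symbol if this set has more than $r$ elements.

Let $s$ be in the $j$-th batch. A term of~\eqref{eq:empirical} vanishes unless $e=s\cup\im(u_{j,i})$ has $k$
elements. In that case, evaluating it requires $\alpha_{j-1}(t')$ only for $t'\subseteq e$ with $|t'|\leq r$ and
$t'\neq s$. Such a set satisfies $|t'\cap s|\leq r-1$ and equals $(t'\cap s)\cup u_{j,i}(J)$ for a unique $J$. So its
symbol is listed in the new advice at $t'\cap s$. Consequently $\alpha_p(s)=\alpha_j(s)$ can be computed from $h$,
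the view of $s$ with the enlarged sample, and the new advice on proper subsets of $s$.

To label a set, the new scheme performs this computation on each of its split $r$-subsets. It uses the default
symbol on the other $r$-subsets and the initial entries on smaller subsets, and then applies $\Phi$. This procedure
is defined for arbitrary advice and does not depend on $G$. With the intended advice, its cost is that of
$(h,\alpha_p)$. So the value increases by at most $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The advice of a $0$-scheme is just $(h,\alpha(\varnothing))$, and each choice of it gives a rule with outputs in
$\gen R$. Apply Claim~\ref{clm:scheme} to every $R\in\cR$ and add the contribution of the sets that are not split.
After padding with unused samples, we obtain rules $F_1,\ldots,F_T$, independent of $G$, such that
\[
  \EE_a\min_{i\in[T]}d(G,F_i(G,a))\leq d(G,\gen\cR)+(k+2)\gamma.
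\]
The rule $F$ draws $M'\geq(T/\gamma)^2$ further $k$-tuples of samples, uses them to estimate each $d(G,F_i(G,a))$,
and applies the first $F_i$ with the smallest estimate. This choice depends only on the hypergraph induced by the
marked samples, so it is the same for every $k$-set. Hence the output lies in $\gen\cR$. As above, the expected loss
from the estimation is at most $T/\sqrt{M'}\leq\gamma$. All the constructions are effective.
\end{proof}

\section{Safe patterns from limit objects}\label{sec:safe}

We now prove Theorem~\ref{thm:patterns}. As in~\cite{AT10}, we pass to an exchangeable limit.

Let $\Omega$ be the set of pairs $(t,x)$, where $0\leq t_1<\cdots<t_k<1$ and $x=(x_s)$ has a coordinate in $[0,1)$
for every non-empty $s\subseteq[k]$. We give $\Omega$ normalized Lebesgue measure. A \emph{kernel} is a measurable
map $W\colon\Omega\to K$. It defines a random hypergraph $H_n(W)$ on $n$ vertices as follows. Choose independent
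uniform numbers $t_v$ for all vertices $v$ and $x_s$ for all sets $s$ with $1\leq|s|\leq k$. Order the vertices by
$t_v$. Color each $k$-set by applying $W$ to its coordinates, listing its vertices in increasing order.

\begin{lemma}\label{lem:limit}
Every sequence of hypergraphs with sizes tending to infinity has a subsequence $(G_j)$ for which there is a kernel
$W$ such that, for every $n$, the isomorphism type induced by a uniform $n$-subset of $G_j$ converges in
distribution to that of $H_n(W)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which all these distributions converge. Sampling vertices one at a time gives, in the
limit, a random linear order $\prec$ and a random coloring on $\NN$. This structure is exchangeable, and its
restrictions to disjoint sets are independent. The Aldous--Hoover theorem~\cite[Chapter~7]{Kal05} represents such a
structure by independent uniform variables $\xi_s$, indexed by non-empty finite sets. The relations on each tuple
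are a fixed measurable function of the variables indexed by its subsets.

Put $t_v=\PP[w\prec v\mid\xi_v]$, where $w\neq v$. By the law of large numbers, $t_v$ is almost surely the limiting
proportion of vertices below $v$. The rank of $v$ in $[n]$ is uniform by exchangeability, so $t_v$ is uniform. The
$t_v$ are independent, hence distinct, and therefore they determine $\prec$. By sampling from the conditional law of
$\xi_v$ given $t_v$, we may write $\xi_v=g(t_v,x_{\{v\}})$ without changing the joint law, where $g$ is measurable
and $x_{\{v\}}$ is uniform and independent of $t_v$. Taking $x_s=\xi_s$ for $|s|\geq2$ gives $W$.
\end{proof}

\begin{lemma}\label{lem:safe}
Suppose that $\cP$ is hereditary and that $H_n(W)\in\cP$ almost surely for all $n$. For every $\eps>0$ there is a
safe pattern $R$ such that $\EE\,d(H_n(W),\gen R)\leq\eps$ for all $n$.
\end{lemma}

\begin{proof}
Divide $[0,1)$ into equal intervals $I_1,\ldots,I_q$ and take $\ell=q$. The sorted types correspond to the
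\emph{cells}
\[
  \{(t,x)\in\Omega : t_i\in I_{b(i)}\text{ for all }i,\ x_s\in I_{\lambda(s)}\text{ for all }s\}.
\]
Call a cell, or its type, \emph{proper} if $b$ is injective. For large $q$, the improper cells have total measure at
most $\eps/3$, and $W$ agrees outside a set of measure at most $\eps/3$ with a function that is constant on cells.
Fix such a $q$.

Choose independent uniform points $\tau_i\in I_i$ and $z_{D,j}\in I_j$, for $i,j\in[q]$ and non-empty
$D\subseteq[q]$. For a proper cell $C$ given by $(b,\lambda)$, let $y_C$ be the point with coordinates
\[
  t_i=\tau_{b(i)},\qquad x_s=z_{b(s),\lambda(s)}.
\]
The sets $b(s)$ are distinct, so $y_C$ is uniform in $C$. Hence the expected measure of
\[
  \bigcup_{C\text{ proper}}\{y\in C : W(y)\neq W(y_C)\}
\]
is at most $2\eps/3$. By the Lebesgue density theorem, we can fix the points so that this measure is at most
$2\eps/3$, every point is interior to its interval, and every $y_C$ is a density point of $W^{-1}(W(y_C))$. We call
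$W(y_C)$ the \emph{prescribed color} of the corresponding proper type.

We claim that every sorted labeled set $(V,b,\lambda)$ carries a hypergraph in $\cP$ in which all $k$-sets of proper
type have their prescribed colors. For small $\eta>0$, choose $t_v$ within $\eta$ of $\tau_{b(v)}$ and $x_s$ within
$\eta$ of $z_{b(s),\lambda(s)}$, uniformly and independently. Condition on the event that $t_v$ increases along $V$,
which has probability at least $1/|V|!$. Color the $k$-sets using $W$. The law of the coordinates is absolutely
continuous, so the result is in $\cP$ almost surely. Before conditioning, the coordinates of a $k$-set of proper type
are uniform in a cube of side $2\eta$ centered at the relevant $y_C$. So the probability that some such set misses
its prescribed color tends to $0$ with $\eta$, also after conditioning. This proves the claim.

For $j\geq k$, let $A_j$ be a sorted labeled set that contains all sorted labeled sets of size at most $j$. One can
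take their disjoint union, sort it, and assign the missing labels arbitrarily. Let $B_j$ be a sorted labeled set
given by Theorem~\ref{thm:Ramsey} for $A_j$, and color $B_j$ as in the claim. The resulting copy of $A_j$ defines a
pattern $R_j$ that gives proper types their prescribed colors and satisfies $R_j[A_j]\in\cP$. There are finitely many
patterns with parameters $(q,q)$, so one pattern $R$ occurs for infinitely many $j$. Since $\cP$ is hereditary, $R$
is safe.

Finally, label the vertex set of $H_n(W)$ by the intervals containing its coordinates. The coordinates of each
$k$-set are uniform in $\Omega$, so $R$ gives it the wrong color with probability at most $\eps/3+2\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Suppose that the theorem fails for some rational $\eps>0$. There are countably many patterns, so there are
$G_j\in\cP$ with sizes tending to infinity such that every safe pattern $R$ satisfies $d(G_j,\gen R)>\eps$ for all
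large $j$. Pass to a subsequence and a kernel $W$ as in Lemma~\ref{lem:limit}. By heredity, $H_n(W)\in\cP$ almost
surely.

Take $R$ from Lemma~\ref{lem:safe}, and take $F$ from Proposition~\ref{prop:local} for $\{R\}$, both with accuracy
$\eps/3$. By~\eqref{eq:sample}, for every $n\geq m+k$,
\[
  \lim_{j\to\infty}\err(F,G_j)=\EE\,\err^\circ(F,H_n(W))\leq\frac{2\eps}3+\frac{(m+k)^2}n.
\]
So the limit is at most $2\eps/3$. All outputs of $F$ lie in $\gen R$, which gives
$d(G_j,\gen R)\leq\err(F,G_j)<\eps$ for large $j$. This is a contradiction.
\end{proof}

\section{The repair rule and its computability}\label{sec:repair}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
We may assume that $\eps<1$ is rational. Take $\cR$ from Theorem~\ref{thm:patterns} and $F$ from
Proposition~\ref{prop:local}, both with accuracy $\eps/2$. Safety gives~(i). For large $G$, the triangle inequality
gives $d(G,\gen\cR)\leq d(G,\cP)+\eps/2$, and~(ii) follows.

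Suppose now that $\cP$ is given by a finite list, and put $\gamma=\eps/4$. Since safety is decidable, we can
enumerate the pairs $(\cR,N)$ in which $\cR$ is a finite non-empty family of safe patterns. For each pair, compute
the rule $F$ of Proposition~\ref{prop:local} with accuracy $\gamma$, and let $m$ be its number of samples. Stop if
$N\geq(m+k)^2/\gamma$ and $\err^\circ(F,G)\leq2\gamma$ for every $N$-vertex $G\in\cP$. By
Theorem~\ref{thm:patterns} with accuracy $\gamma/2$ and~\eqref{eq:sample}, the search stops.

When it does,~\eqref{eq:sample} shows that every $G\in\cP$ with at least $N$ vertices satisfies
$d(G,\gen\cR)\leq\err(F,G)\leq3\gamma$. Therefore every hypergraph $G$ with at least $N$ vertices satisfies
\[
  \err(F,G)\leq d(G,\gen\cR)+\gamma\leq d(G,\cP)+4\gamma.
\]
We return $F$ and $n_0=N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:removal}]
Assume $\eps<1$ and apply Theorem~\ref{thm:repair} with accuracy $\delta=\eps/4$. Take $N\geq n_0$ with
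$(m+k)^2/N\leq\delta$. Every $N$-set $Z$ with $G|_Z\in\cP$ has $\err^\circ(F,G|_Z)\leq2\delta$.
By~\eqref{eq:sample}, we get $\err^\circ(F,G)\leq3\delta$ and $\err(F,G)\leq4\delta$.
\end{proof}

\section{The order-free case}\label{sec:free}

We prove Theorem~\ref{thm:undecidable} by reduction from a tiling problem. An instance consists of a finite set of
tiles, horizontal and vertical compatibility relations, and two tiles $\tau_0,\tau_1$. A \emph{solution} is a
compatible tiling of some rectangle $[p]\times[p']$, with $p,p'\geq2$, that has $\tau_0$ at $(1,1)$ and $\tau_1$ at
$(p,p')$. The existence of a solution is undecidable, by the standard encoding of halting computations
(see~\cite{vEB97}).

Fix an instance. Consider undirected graphs in which every unordered pair $xy$ carries a tile $\tile(xy)$. Every
vertex has a \emph{sort} (row or column), a \emph{residue} modulo $3$, and a \emph{mark} (first, inner or last).
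Write $x\to x'$ if $x$ and $x'$ are adjacent, have the same sort, and the residue of $x'$ is that of $x$ plus one.
Let $\cQ$ be the hereditary class given by the following conditions.
\begin{enumerate}
\item[(Q1)] Every edge joins two vertices of the same sort with different residues, or joins a last row to a first
  column. If $x$ is first and $x'$ is a neighbor of the same sort, then $x\to x'$.
\item[(Q2)] If two vertices have the same sort and residue and a common neighbor of that sort, then they have the
  same mark and the same neighbors of that sort.
\item[(Q3)] Let $x$ be a row and $y$ a column. If $x\to x'$, then $(\tile(xy),\tile(x'y))$ is vertically compatible.
  If $y\to y'$, then $(\tile(xy),\tile(xy'))$ is horizontally compatible. If $x$ and $y$ are both first, then
  $\tile(xy)=\tau_0$. If they are both last, then $\tile(xy)=\tau_1$.
\end{enumerate}
A \emph{source} is a first row and a \emph{sink} is a last column.

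\begin{lemma}\label{lem:tiling}
The instance has a solution if and only if some member of $\cQ$ has a path from a source to a sink.
\end{lemma}

\begin{proof}
Given a solution, take the path $x_1,\ldots,x_p,y_1,\ldots,y_{p'}$ with rows $x_i$ and columns $y_i$ of residue $i$.
Mark $x_1,y_1$ as first, $x_p,y_{p'}$ as last, and the other vertices as inner. Put the tiles of the solution on the
pairs $x_iy_j$, and $\tau_0$ on all other pairs. This graph belongs to $\cQ$.

Conversely, by~(Q1), a path from a source to a sink begins with a path of rows from a first row to a last row. Take
a shortest path $x_1,\ldots,x_p$ of this kind. If $x_{i-1}$ and $x_{i+1}$ had the same residue, then by~(Q2) either
$x_{i-1}$ would be adjacent to $x_{i+2}$, or we would have $i+1=p$ and $x_{i-1}$ would be last. Both are impossible.
As $x_1\to x_2$, it follows that $x_i\to x_{i+1}$ for all $i<p$. The end of the original path similarly gives columns
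$y_1\to\cdots\to y_{p'}$ from a first column to a last one. By~(Q3), the tiles $\tile(x_iy_j)$ form a solution.
\end{proof}

Add a binary relation $D$ and a ternary relation $U$, both on ordered tuples of distinct vertices. A \emph{tie} is a
pair $(w,w')$ of distinct vertices such that $D(w,w')$ and $D(w',w)$ have the same truth value. Put
$U_{w,w'}=\{v : U(w,w',v)\}$. Let $\cP$ consist of the structures whose undirected part is in $\cQ$ and which satisfy
the following.
\begin{enumerate}
\item[(P1)] For every tie $(w,w')$, after deleting $w$ and $w'$, the set $U_{w,w'}$ contains all sources, contains
  no sink, and has no edge leaving it.
\item[(P2)] The sets $U_{w,w'}$ of any two ties agree outside the vertices of these ties.
\end{enumerate}
Every violation is witnessed by at most five vertices, so a list of forbidden substructures can be computed from the
instance. Theorem~\ref{thm:undecidable} follows from the next two lemmas.

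\begin{lemma}
If the instance has a solution, then $\cP$ is not weakly locally repairable.
\end{lemma}

\begin{proof}
Take the path constructed in Lemma~\ref{lem:tiling}, with $r\geq4$ vertices. Replace each vertex by a class of $n/r$
non-adjacent copies, where $n/r$ is even, and put $\tau_0$ on the pairs inside a class. The result is in $\cQ$.
Divide each class into pairs of \emph{twins} and order all these pairs linearly. Let $D(v,w)$ hold when the pair of
$v$ precedes that of $w$, and let $U$ be empty. Call this structure $G$. A set containing no pair of twins has no
ties, so it induces a member of $\cP$. This covers all but an $N^2/n$-fraction of the $N$-sets.

Let $\eps<1/(8r^6)$. If $\cP$ were weakly locally repairable, then for large $n$ some order-free rule with a bounded
set $S$ would give an output $G'\in\cP$ that changes at most $\eps n^3$ triples. Choose twins $w,w'$ outside $S$.
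Exchanging them is an automorphism of $G$ that fixes $S$ pointwise, so $(w,w')$ is a tie of $G'$. By~(P1), every path
from a source to a sink in $G'$ meets $\{w,w'\}$.

Now choose one vertex from each class, uniformly and outside $S\cup\{w,w'\}$. There are at least $n/(2r)$ choices in
each class. The probability that some triple of chosen vertices was changed is at most $r^3\cdot\eps(2r)^3<1$. Hence
some choice induces the original path in $G'$, a contradiction.
\end{proof}

\begin{lemma}
If the instance has no solution, then $\cP$ is weakly locally repairable.
\end{lemma}

\begin{proof}
Fix a small $\gamma>0$; the implied constants below are absolute. Take $N$ large and $\delta\leq\gamma^2$ small, and
let $G$ have $n\geq N$ vertices, with all but a $\delta$-fraction of its $N$-sets inducing members of $\cP$. By
heredity, the same bound holds for sets of any smaller size. Theorem~\ref{thm:AT} gives a bounded set $S_1$ and an
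order-free rule whose output $\Gamma\in\cQ$ differs from the undirected part of $G$ on $O(\gamma n)$ vertices and
$O(\gamma n^2)$ pairs.

We will enlarge $S_1$ to a bounded set $S$ and find a set $X$, with membership decided by an order-free rule, such
that the following hold outside $S$.
\begin{enumerate}
\item[(a)] $X$ contains all sources and no sink of $\Gamma$.
\item[(b)] Only $O(\gamma n^2)$ edges of $\Gamma$ leave $X$.
\item[(c)] There are only $O(\gamma n^3)$ triples $(w,w',v)$ such that $(w,w')$ is a tie and $v$ belongs to exactly
  one of $U_{w,w'}$ and $X$.
\end{enumerate}
This suffices. On $V\setminus S$, take $\Gamma$ and delete the edges leaving $X$. Keep $D$, replace $U_{w,w'}$ by
$X\setminus\{w,w'\}$ for every tie, and keep the rest of $U$. This is an order-free rule, and it changes
$O(\gamma n^3)$ triples. Deleting edges preserves~(Q1) and~(Q3). Condition~(Q2) is preserved because two vertices
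that still have a common neighbor lie on the same side of $X$. Conditions~(P1) and~(P2) hold by construction.

\emph{Case 1: there are at most $\gamma n^2$ ties.} Then~(c) is automatic. Let $Y$ be the union of the components of
$\Gamma$ that contain a source. By Lemma~\ref{lem:tiling}, $Y$ contains no sink. Let $S_2$ consist of
$M=\lceil1/\gamma\rceil$ independent uniform vertices of $\Gamma$. Since $x(1-x)^M\leq1/M$ on $[0,1]$, we can fix
$S_2$ so that the degrees of the vertices with no neighbor in $S_2$ sum to at most $\gamma n^2$. Put $S=S_1\cup S_2$,
and let $X$ consist of the sources and the neighbors of $S_2\cap Y$. The rule may depend on $G$, so it may use the
set $S_2\cap Y$. We have $X\subseteq Y$, which gives~(a). An edge leaving $X$ ends at a vertex of $Y\setminus X$, and
such a vertex has no neighbor in $S_2$. This gives~(b).

\emph{Case 2: there are more than $\gamma n^2$ ties.} At most $\delta n^5$ ordered $5$-tuples of distinct vertices
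induce a structure outside $\cP$. So some tie $(w_0,w_0')$ begins at most $\gamma n^3$ of them. Put
$S=S_1\cup\{w_0,w_0'\}$ and $X_0=U_{w_0,w_0'}$. A violation of~(P1) or~(P2) involving this tie persists in every
extension to five vertices. Hence $X_0$ misplaces only $O(\gamma n)$ sources and sinks of $G$, only $O(\gamma n^2)$
edges of $G$ leave it, and it satisfies~(c). Obtain $X$ from $X_0$ by adding the sources of $\Gamma$ and removing the
sinks of $\Gamma$. This moves $O(\gamma n)$ vertices, so~(a), (b) and~(c) hold.

Finally, padding $S$ to a fixed size has a negligible effect when $N$ is large.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A linear order on the vertices is enough for the local repair of every non-degenerate hereditary property, and it is
undecidable whether a given property needs it. Our reduction uses one ternary relation. We do not know whether weak
local repairability is decidable for binary languages.

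The number of samples in Proposition~\ref{prop:local} is explicit in terms of the patterns. The patterns themselves
come from a compactness argument, so we obtain computable bounds for finitely defined properties but no explicit
ones. It would be interesting to know how the size of the smallest approximating family of safe patterns compares
with the bounds in the corresponding removal lemma.

\end{document}
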